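\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\s{\sigma}
\def\e{\varepsilon}
\def\p{\partial}
\def\tr{{\rm tr}}
\def\dv{{\rm div}}

\numberwithin{equation}{section}

\begin{document}

\title[Singular sets and $\s_k$-curvature]{The optimal size of singular sets of conformal metrics with nonnegative $\s_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le k<n/2$ we prove that the singular set of a complete conformal metric in the cone $\Gamma_k$ has zero $\frac{n-2k}{2}$-dimensional Hausdorff measure, on an arbitrary Riemannian manifold, and that this is best possible. In particular the dimension estimate of Gonz\'alez is sharp. It cannot be lowered even for metrics of constant $\s_k$-curvature.
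\end{abstract}

\maketitle

\section{Introduction}

The Schouten tensor of a Riemannian metric $g$ in dimension $n$ is
\[
A_g=\frac1{n-2}\Big(Ric-\frac{R}{2(n-1)}g\Big),
\]
and the $\s_k$-scalar curvature $\s_k(g)$, introduced by Viaclovsky \cite{Via}, is the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. For $k=1$ it is a multiple of the scalar curvature. For a conformally flat metric it is a multiple of the Gauss-Bonnet curvature $L_k$. One writes $g\in\Gamma_k^+$ (resp. $g\in\Gamma_k$) if $\s_j(g)>0$ (resp. $\s_j(g)\ge0$) for all $j\le k$.

Let $(M^n,g_0)$ be a connected manifold without boundary, and let $g$ be a smooth complete metric on a domain $\Omega\subset M$ which is conformal to $g_0$. The closed set $K=M\setminus\Omega$ is called the {\it singular set} of $g$. We want to know how large $K$ can be when $g\in\Gamma_k$.

For $k=1$ the bound $\dim_HK\le\frac{n-2}2$ on the sphere goes back to Schoen and Yau \cite{SY}. Ma-Qing \cite{MQ} proved it on general manifolds, and Mazzeo-Pacard \cite{MP} constructed metrics of constant scalar curvature which are singular along submanifolds in this range. For $k\ge2$, following the work of Chang-Hang-Yang \cite{CHY} on $k=2$, Gonz\'alez \cite{Go} proved
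\begin{equation}\label{gonzalez}
\dim_HK\le\frac{n-2k}2,
\end{equation}
provided that $M=\Sp^n$, $g\in\Gamma_k$ and $\s_1(g)\ge c>0$. Whether (\ref{gonzalez}) is sharp for $k\ge2$ has been an open problem; it is stated for instance in the introduction of \cite{SS}. The evidence has pointed to a smaller bound. The product $\mathbb H^{p+1}\times\Sp^{n-p-1}$, which is conformal to $\Sp^n\setminus\Sp^p$, lies in $\Gamma_k^+$ only for $p$ below a smaller threshold $p_k(n)$, for example
\[
p_2(n)=\frac{n-\sqrt n-2}2<\frac{n-4}2\qquad(n\ge5).
\]
Gonz\'alez-Mazzieri \cite{GM} and Espinal-Gonz\'alez \cite{EG} constructed singular solutions of the $\s_2$-Yamabe equation below this threshold, and \cite{EG} conjectures that the threshold is also a necessary condition. Recently Li-Liu-Ma \cite{LLM} proved that indeed $\dim K\le p_k(n)$, if $K$ is a smooth submanifold of $\Sp^n$ and $g\in\Gamma_k^+$ has constant $\s_k$-curvature.

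In this paper we solve the problem for general closed sets. Throughout we assume
\[
2\le k<\frac n2\qquad\hbox{and set}\qquad s:=\frac{n-2k}2 .
\]

Our first result is the upper bound.

\begin{theo}\label{thm1}
Let $(M^n,g_0)$ be a connected Riemannian manifold and let $g\in\Gamma_k$ be a complete conformal metric on a domain $M\setminus K$. Then
\[
\cH^{\frac{n-2k}2}(K)=0 .
\]
\end{theo}

Compared with (\ref{gonzalez}), neither conformal flatness nor a positive lower bound of the scalar curvature is needed, and the critical measure itself vanishes. The last property fails for $k=1$, see Example \ref{ex}.

Theorem \ref{thm1} is optimal in every admissible conformal class. By a gauge we mean a continuous nondecreasing function $h$ on $[0,\infty)$ with $h(0)=0$, and $\cH^h$ denotes the corresponding Hausdorff measure.

\begin{theo}\label{thm2}
Let $(M^n,g_0)$ be a closed connected manifold with $g_0\in\Gamma_k^+$, and let $h$ be a gauge with $r^{-s}h(r)\to\infty$ as $r\to0$. Then there are a Cantor set $K\subset M$ with $\cH^h(K)=\infty$ and a complete conformal metric $g\in\Gamma_k^+$ on $M\setminus K$ with $\s_k(g)>1$.
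\end{theo}

By the MacLaurin inequality these metrics have $\s_1(g)\ge c>0$. Taking $M=\Sp^n$ and $h(r)=r^s\log\frac1r$ for small $r$, we obtain equality in (\ref{gonzalez}). Moreover, every positive dimension below $s$ occurs for constant curvature, even with a compact quotient.

\begin{theo}\label{thm3}
For every $d\in(0,\frac{n-2k}2)$ there are a Schottky group $G$ acting on $\Sp^n$, whose limit set $K$ has Hausdorff dimension $d$, and a complete $G$-invariant conformal metric $g\in\Gamma_k^+$ on $\Sp^n\setminus K$ with $\s_k(g)\equiv1$.
\end{theo}

Hence the supremum of the dimensions of singular sets in the positive $\s_k$-Yamabe problem is exactly $\frac{n-2k}2$, and the bound $p_k(n)$ of \cite{LLM} does not extend from submanifolds to closed sets.

Our approach comes from the work of Ge, Wang and Wu \cite{GWW} on the Gauss-Bonnet-Chern mass of a metric $e^{-2u}|dx|^2$. They write this mass as the flux of $T_{k-1}(A)\nabla u$, and prove its positivity by a weighted integration by parts and by the observation that
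\begin{equation}\label{key}
\frac12|\nabla u|^2I-du\otimes du\in\Gamma_k ,
\end{equation}
so that adding this matrix can only increase $\s_k$. They also show that a horizon of Euclidean radius $\rho$ contributes at least $\rho^{n-2k}$ to the mass. We localize a weighted version of their flux to prove Theorem \ref{thm1}. For Theorems \ref{thm2} and \ref{thm3} we push (\ref{key}) to the boundary of the cone. This allows us to attach a bubble through a neck of radius $\rho$ while changing the metric only in a ball of volume $C\rho^{n-2k}$, as their inequality suggests. There is then room for about $\rho^{2k-n}$ bubbles, each of conformal radius $\rho^2$, which explains the exponent $s$.

Section 2 contains the algebraic facts and the divergence formula for the weighted flux. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} in Section 4.

\section{The $\s_k$-scalar curvatures and a weighted mass flux}

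We begin with standard properties of the Garding cones, see \cite{CNS, Via}. We use $\Gamma_k^+$ and $\Gamma_k$ also for the corresponding cones of vectors and of symmetric matrices. The cone $\Gamma_k^+$ is open and convex. Its closure is $\Gamma_k$, which contains all nonnegative matrices, and
\begin{equation}\label{super}
\s_k(B+B')\ge\s_k(B)+\s_k(B')\qquad\hbox{for }B,B'\in\Gamma_k .
\end{equation}
Deleting an entry of a vector in $\Gamma_k$ gives a vector in $\Gamma_{k-1}$. For a unit vector $e$ we have $\s_j(I-\beta e\otimes e)=\binom nj(1-j\beta/n)$, and therefore
\begin{equation}\label{edge}
I-\frac nk\,e\otimes e\in\Gamma_k .
\end{equation}
The case $\beta=2$ is (\ref{key}). The Newton tensors of $B$ are given by $T_0=I$ and $T_{j+1}=\s_{j+1}I-T_jB$. With $\s_0=1$ they satisfy
\begin{equation}\label{newton}
\tr\,T_j=(n-j)\s_j,\qquad \tr(T_jB)=(j+1)\s_{j+1},
\end{equation}
and $0\le T_j\le(n-j)\s_jI$ if $B\in\Gamma_k$ and $j\le k-1$. Under a conformal change,
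\begin{equation}\label{conf}
A_{e^{-2u}g}=A_g+\cE(u),\qquad \cE(u):=\nabla^2u+du\otimes du-\frac12|du|^2g .
\end{equation}

Now let $g=v^{-2}g_0\in\Gamma_k$ on $\Omega$. We work in a fixed relatively compact part of $M$, and the positive constants $c,C$ may depend on $n$ and on $g_0$ there, but not on $v$. Unless indicated otherwise, derivatives and norms are taken with respect to $g$, and $\s_j$, $T_j$ are those of $A=g^{-1}A_g$. Put
\[
u=\log v,\qquad \xi=\nabla u,\qquad t=\frac12|\xi|^2=\frac12|dv|^2_{g_0}.
\]
Applying (\ref{conf}) to $g_0=e^{2u}g$ and using $|A_{g_0}|\le Cv^2$, we get
\begin{equation}\label{hess}
\nabla\xi=A+\xi\otimes\xi-tI+O(v^2),\qquad \nabla t=A\xi+t\xi+O(v^2|\xi|).
\end{equation}
If $g_0$ is not conformally flat, $T_j$ need not be divergence-free, but the error is of lower order.

\begin{prop}\label{cotton}
For $1\le j\le k-1$ we have $|\dv\,T_j|\le Cv^2(v+|\xi|)\s_{j-1}$.
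\end{prop}

\begin{proof}
The Cotton tensor $\nabla_aA_{bc}-\nabla_bA_{ac}$ of $g$ differs from that of $g_0$ by a contraction of the Weyl tensor of $g_0$ with $du$. So its norm is at most $Cv^3(1+|du|_{g_0})=Cv^2(v+|\xi|)$. Take an orthonormal frame in which $A$ is diagonal at the given point, with eigenvalues $\kappa$. Differentiating
$(T_j)^a_b=\frac1{j!}\delta^{aa_1\cdots a_j}_{bb_1\cdots b_j}A^{b_1}_{a_1}\cdots A^{b_j}_{a_j}$ gives
\[
(\dv\,T_j)_b=\sum_{c\ne b}\s_{j-1}(\kappa|bc)\,(\nabla_bA_{cc}-\nabla_cA_{bc}),
\]
where $(\kappa|bc)$ is $\kappa$ without its $b$-th and $c$-th entries. Since $j-1\le k-2$, the numbers $\s_{j-1}(\kappa|bc)$ are nonnegative. Their sum over all pairs is $\binom{n-j+1}2\s_{j-1}$, and the estimate follows.
\end{proof}

For $0\le l\le k$ set
\[
s_l=\frac n2-l,\qquad S_l=\sum_{j=0}^l(t+v^2)^{l-j}\s_j .
\]
Thus $s_k=s$, and for $l\ge1$
\begin{equation}\label{Sl}
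tS_{l-1}\le S_l\le\sum_{j=0}^lt^{l-j}\s_j+l\,v^2S_{l-1}.
\end{equation}
For $1\le l\le k$ we define the vector field
\[
X_l=v^{s_l}\sum_{j=0}^{l-1}b_j\,t^{l-1-j}\,T_j\xi,\qquad b_0=1,\quad b_j=\frac{l-j}{\frac n2-j}\,b_{j-1}.
\]
In the setting of \cite{GWW} the flux of $X_k$ at infinity is a positive multiple of the Gauss-Bonnet-Chern mass. For flat $g_0$ the computation below is a pointwise form, at one particular weight, of the weighted identities in \cite{Go} and \cite[Section 3]{GWW}. See also \cite[Section 4]{LNW} for related identities and Caccioppoli inequalities.

\begin{prop}\label{flux}
For $1\le l\le k$ we have
\begin{equation}\label{X1}
\langle X_l,\xi\rangle\ge2v^{s_l}t^l,\qquad |X_l|\le Cv^{s_l}(S_lS_{l-1})^{1/2},
\end{equation}
\begin{equation}\label{X2}
\dv X_l\ge c\,v^{s_l}\sum_{j=1}^lt^{l-j}\s_j-Cv^{s_l+2}S_{l-1}.
\end{equation}
\end{prop}

\begin{proof}
The inequalities (\ref{X1}) follow from $b_j>0$ for $j<l$, the bounds for $T_j$ and (\ref{Sl}). Let $q_j=\langle T_j\xi,\xi\rangle$, so that $q_0=2t$ and $\langle T_j\xi,A\xi\rangle=2t\s_{j+1}-q_{j+1}$. With $m=l-1-j$, we obtain from (\ref{newton}) and (\ref{hess})
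\begin{align*}
v^{-s_l}\dv(v^{s_l}t^mT_j\xi)={}&\Big(\frac n2-j\Big)t^mq_j-m\,t^{m-1}q_{j+1}\\
&+(j+1+2m)t^m\s_{j+1}-(n-j)t^{m+1}\s_j+O(v^2S_{l-1}).
\end{align*}
Here we used $s_l+1+m=\frac n2-j$, and the second term is absent if $m=0$. The errors in (\ref{hess}) contribute $O(v^2t^m\s_j)$. For $j\ge1$, Proposition \ref{cotton} shows that $\dv\,T_j$ contributes $O(v^2(t+v^2)^{m+1}\s_{j-1})$. Both are $O(v^2S_{l-1})$.

Multiply by $b_j$ and sum over $j$. The terms containing $q_1,\dots,q_{l-1}$ cancel by the choice of $b_j$, and $\frac n2t^{l-1}q_0$ cancels $-nt^l\s_0$. For $1\le j\le l$ the coefficient of $t^{l-j}\s_j$ is, with $b_l=0$,
\[
(2l-j)b_{j-1}-(n-j)b_j=\frac{j\,s_l}{\frac n2-j}\,b_{j-1}>0 .
\]
This proves (\ref{X2}).
\end{proof}

\section{Hausdorff measure of singular sets}

This section is devoted to Theorem \ref{thm1}. Fix $x_0\in\overline\Omega$. After a conformal change of $g_0$, which does not affect the null sets of $\cH^s$, we may assume that $R_{g_0}\le0$ in a small coordinate ball $D$ containing $x_0$. We dilate and translate the coordinates so that $D$ contains $\{|x|\le100n\}$ and $x_0$ is the center of $Q_0=[0,1)^n$. Write $g=v^{-2}g_0$ and extend $v$ by zero to $K$. For a cube $Q$ of side length $r_Q$, let $\lambda Q$ be the concentric cube of side length $\lambda r_Q$, and put
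\[
v_Q=\sup_Qv,\qquad w_Q=\frac{r_Q}{v_Q}.
\]
We denote by $Q_j(x)$ the dyadic cube of side length $2^{-j}$ containing $x$.

The first step uses only $R_g\ge0$ and follows familiar lines; compare \cite{SY, MQ, Ka}.

\begin{prop}\label{harnack}
The domain $\Omega$ is dense in $M$. If $0<\alpha<\frac n2$ and the cubes involved lie in $[-10,10]^n$, then
\begin{equation}\label{H}
\int_Qv^{-\alpha}dx\le C_\alpha r_Q^nv_Q^{-\alpha},\qquad v_{5Q}\le Cv_Q .
\end{equation}
The function $v$ is continuous on $[-5,5]^n$, and
\begin{equation}\label{diverge}
\sum_{j\ge0}w_{Q_j(x)}=\infty\qquad\hbox{for every }x\in K\cap[-5,5]^n .
\end{equation}
\end{prop}

\begin{proof}
In this proof derivatives, norms and volume refer to $g_0$. As $R_g\ge0\ge R_{g_0}$, the function $U=v^{-\frac{n-2}2}$ is superharmonic in $D\cap\Omega$. For $L>0$ let $\psi=(L-U)_+$, which is subharmonic in $D\cap\Omega$ and zero on $K$. By completeness there are Lipschitz functions $0\le\zeta_i\uparrow1$ with compact support in $\Omega$ and $|d\zeta_i|_g\le1/i$. On $\{\psi>0\}$ we have $|d\zeta_i|\le L^{\frac2{n-2}}/i$. For $0\le\eta\in C_c^\infty(D)$ the Caccioppoli inequality
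\[
\int\eta^2\zeta_i^2|d\psi|^2\le4\int\psi^2|d(\eta\zeta_i)|^2
\]
has a right hand side bounded in $i$. It follows that $\zeta_i\psi\to\psi$ in $W^{1,2}_{loc}(D)$. Letting $i\to\infty$ in $\int\langle d\psi,d(\eta\zeta_i)\rangle\le0$, we see that $\min(U,L)=L-\psi$ is weakly superharmonic in all of $D$.

We apply the weak Harnack inequality \cite[Theorem 8.18]{GT}, which holds for exponents less than $\frac n{n-2}$, and let $L\to\infty$. This gives the first inequality in (\ref{H}) for every cube meeting $\Omega$, in particular for $[-10,10]^n$. Hence $K$ has Lebesgue measure zero in this cube, and every subcube meets $\Omega$. Since $x_0\in\overline\Omega$ was arbitrary, $\overline\Omega$ is open and thus equal to $M$. The second inequality in (\ref{H}) follows from
\[
r_Q^nv_Q^{-1}\le\int_{5Q}v^{-1}dx\le Cr_Q^nv_{5Q}^{-1}.
\]

Let $x\in K\cap[-5,5]^n$. By (\ref{H}),
\[
\int_{|y-x|<1}\frac{dy}{|y-x|^{n-1}v(y)}\le C\sum_{j\ge0}2^{j(n-1)}\int_{3Q_j(x)}v^{-1}dy\le C\sum_{j\ge0}w_{Q_j(x)} .
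\]
If the last sum were finite, $v^{-1}$ would be integrable on some segment issuing from $x$. Moving on this segment from a point of $\Omega$ towards $x$, we would reach $K$ in finite $g$-length, contradicting completeness. This proves (\ref{diverge}). In particular the nonincreasing sequence $v_{Q_j(x)}$ tends to zero. So does $v_{5Q_j(x)}$, which means that $v$ is continuous at $x$.
\end{proof}

From now on $P$ and $Q$ denote dyadic subcubes of $Q_0$, and all integrals are taken over the part of the indicated set that lies in $\Omega$. By the continuity of $v$, the set $\overline{5Q}\cap\{v\ge\gamma\}$ is a compact subset of $\Omega$ for every $\gamma>0$. This justifies the integrations by parts below.

\begin{prop}\label{sub}
For $0\le l\le k$ and $\e>0$ we have
\[
\int_{4Q}v^{s_l+\e}S_l\,dvol_g\le C_\e\,r_Q^{2s_l}v_Q^{\e-s_l}.
\]
\end{prop}

\begin{proof}
We prove the estimate on $Q^{(l)}=(5-\frac lk)Q$, for all $\e>0$, by induction on $l$. For $l=0$ it follows from (\ref{H}), because $dvol_g\le Cv^{-n}dx$.

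Let $l\ge1$. Choose a cutoff function $\eta$, equal to $1$ on $Q^{(l)}$ and supported in $Q^{(l-1)}$, with $|\nabla\eta|\le Cv/r_Q$. For $\gamma>0$ let $\chi=(v^\e-\gamma)_+$. By (\ref{X1}) we have $\langle X_l,\nabla\chi\rangle\ge2\e\chi v^{s_l}t^l$, which supplies the term $j=0$ missing in (\ref{X2}). Thus $\int\dv(\eta^2\chi X_l)\,dvol_g=0$, Proposition \ref{flux} and (\ref{Sl}) imply
\[
\int\eta^2\chi v^{s_l}S_l\le C_\e\int\eta^2\chi v^{s_l+2}S_{l-1}+C_\e\int\eta|\nabla\eta|\chi v^{s_l}(S_lS_{l-1})^{1/2}.
\]
We use Young's inequality to absorb $S_l$ into the left hand side, and let $\gamma\to0$. Since $r_Q\le1$ and $s_l+2=s_{l-1}+1$, we arrive at
\[
\int_{Q^{(l)}}v^{s_l+\e}S_l\,dvol_g\le C_\e r_Q^{-2}\int_{Q^{(l-1)}}v^{s_{l-1}+\e+1}S_{l-1}\,dvol_g .
\]
The induction hypothesis, with $\e+1$ in place of $\e$, completes the step.
\end{proof}

For $\e=0$ Proposition \ref{sub} is false. The main point of the proof is that, for $k\ge2$, a weak type estimate survives. We write $\p v$ for the coordinate gradient.

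\begin{prop}\label{weak}
There is a constant $C$ such that for all $Q$ and all $\beta>0$,
\[
\int_{3Q\cap\{|\p v|\ge\beta\}}v^{s-n}|\p v|^2dx\le C\beta^{2-2k}(r_Qw_Q)^s .
\]
\end{prop}

\begin{proof}
For $\tau>0$ let
\[
f(t)=\Big(\frac{t\tau}{t+\tau}\Big)^{k-1},\qquad\hbox{so that}\quad f\le t^{k-1},\quad tf'=(k-1)\frac\tau{t+\tau}f .
\]
The constants below do not depend on $\tau$. We have $2s+2-n=-2(k-1)$, and $A\le\s_1I$ since $T_1\ge0$. Hence (\ref{hess}) gives
\begin{align*}
v^{-s}\dv(v^sf\xi)&=f\,\big(\s_1-2(k-1)t\big)+f'\,\big(\langle A\xi,\xi\rangle+2t^2\big)+O(v^2f)\\
&\le-2(k-1)\frac{t^2f}{t+\tau}+(2k-1)t^{k-1}\s_1+Cv^2S_{k-1}.
\end{align*}
The term $t^{k-1}\s_1$ appears in (\ref{X2}). So for a small constant $\e_0\in(0,1]$ the vector field $Z=X_k-\e_0v^sf\xi$ satisfies
\[
\dv Z\ge c\,v^s\frac{t^2f}{t+\tau}-Cv^{s+2}S_{k-1},\quad \langle Z,\xi\rangle\ge0,\quad |Z|\le Cv^s(S_kS_{k-1})^{1/2}.
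\]
Let $\eta$ be a cutoff function, equal to $1$ on $3Q$ and supported in $4Q$, with $|\nabla\eta|\le Cv/r_Q$. Let $\chi=\min\{1,(v/\gamma-1)_+\}$. Then $\langle Z,\nabla\chi\rangle\ge0$. We integrate $\dv(\eta\chi Z)$ with respect to $dvol_g$ and let $\gamma\to0$, to find
\[
\int_{3Q}v^s\frac{t^2f}{t+\tau}\le C\int_{4Q}v^{s+2}S_{k-1}+\frac C{r_Q}\Big(\int_{4Q}v^{s+\frac12}S_k\Big)^{\frac12}\Big(\int_{4Q}v^{s+\frac32}S_{k-1}\Big)^{\frac12}.
\]
Proposition \ref{sub}, with $(l,\e)=(k-1,1)$, $(k,\frac12)$ and $(k-1,\frac12)$, bounds the right hand side by $Cr_Q^{2s}v_Q^{-s}=C(r_Qw_Q)^s$. On $\{t\ge\tau\}$ we have $t^2f/(t+\tau)\ge2^{-k}\tau^{k-1}t$. As $t$ is comparable to $|\p v|^2$, it remains to take $\tau=c\beta^2$.
\end{proof}

\medskip

\noindent{\it Proof of Theorem \ref{thm1}.} We call $Q$ {\it active} if one of its $2^n$ dyadic children $Q'$ satisfies $v_{Q'}\le\frac34v_Q$. For any child $Q'$ of $Q$ we have $w_{Q'}\le Cw_Q$ by (\ref{H}), and $w_{Q'}\le\frac23w_Q$ if $Q$ is not active. Summing these inequalities along the cubes $Q_j(x)$, we get for $x\in Q_0$ and every $J$
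\[
\frac13\sum_{j=0}^Jw_{Q_j(x)}\le w_{Q_0}+C\sum_{Q\ni x,\ Q\ {\rm active}}w_Q .
\]
Therefore, by (\ref{diverge}),
\begin{equation}\label{active}
\sum_{Q\ni x,\ Q\ {\rm active}}w_Q=\infty\qquad\hbox{for every }x\in K\cap Q_0 .
\end{equation}
For $i\in\mathbb Z$ let $\cA_i$ be the family of active cubes with $2^i\le w_Q<2^{i+1}$.

\medskip

{\bf Claim.} For all $i$ and $P$ we have, with $C$ independent of both,
\begin{equation}\label{pack}
\sum_{Q\in\cA_i,\ Q\subset P}r_Q^s\le C(2^{-i}w_P)^sr_P^s .
\end{equation}

Let $Q\in\cA_i$ and $\phi=(v-\frac34v_Q)_+$. This function vanishes near $K\cap\overline{3Q}$, and on $\Omega$ it is a convex nonincreasing function of $U$. So it is $g_0$-subharmonic on $3Q$. It also vanishes on a child of $Q$. The local maximum principle \cite[Theorem 8.17]{GT} and the Poincar\'e inequality yield
\[
\frac{v_Q^2}{16}=\sup_Q\phi^2\le Cr_Q^{-n}\int_{3Q}\phi^2dx\le Cr_Q^{2-n}\int_{3Q\cap\{v>\frac34v_Q\}}|\p v|^2dx .
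\]
Thus the last integral is at least $c\,2^{-2i}r_Q^n$. For a small constant $c_0$, at least half of it comes from the set
\[
E_Q=3Q\cap\Big\{v>\frac34v_Q,\ |\p v|\ge c_02^{-i}\Big\}.
\]
On $E_Q$ the function $v$ is comparable to $2^{-i}r_Q$, by (\ref{H}). Since $n-s=s+2k$, we deduce
\[
\int_{E_Q}v^{s-n}|\p v|^2dx\ge c\,2^{i(s+2k-2)}r_Q^s .
\]
Moreover, if $x\in E_Q$, then $x\in3Q$ and $r_Q$ is comparable to $2^iv(x)$. So the sets $E_Q$, $Q\in\cA_i$, have bounded overlap, uniformly in $i$. We sum over $Q\subset P$ and apply Proposition \ref{weak} to $P$ with $\beta=c_02^{-i}$. The factors $2^{i(2k-2)}$ cancel, and the Claim is proved.

\medskip

Next we iterate (\ref{pack}), as in the proof of the John-Nirenberg inequality. Let $\cA_{i,m}$ consist of the cubes of $\cA_i$ that are strictly contained in exactly $m$ cubes of $\cA_i$, and let
\[
\Sigma_{i,m}=\sum_{m'\ge m}\ \sum_{Q\in\cA_{i,m'}}r_Q^s .
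\]
Taking $P=Q_0$ in (\ref{pack}) we have $\Sigma_{i,0}\le Cw_{Q_0}^s2^{-is}$. Summing (\ref{pack}) over $P\in\cA_{i,m}$, for which $2^{-i}w_P<2$, we have $\Sigma_{i,m}\le C(\Sigma_{i,m}-\Sigma_{i,m+1})$. Hence there is $\vartheta\in(0,1)$, independent of $i$, such that
\[
\Sigma_{i,m}\le Cw_{Q_0}^s2^{-is}\vartheta^m .
\]
Fix a positive integer $m_0$ with $2^s\vartheta^{m_0}\le\frac12$. Let $\cG$ be the union of all $\cA_i$ with $i\ge0$ and of all $\cA_{i,m}$ with $i<0$ and $m\ge m_0|i|$. Then
\begin{equation}\label{finite}
\sum_{Q\in\cG}r_Q^s<\infty .
\end{equation}
For $i<0$ a point lies in at most $m_0|i|$ cubes of $\cA_i\setminus\cG$. So the cubes outside $\cG$ contribute at most $\sum_{i<0}m_0|i|2^{i+1}<\infty$ to the sum in (\ref{active}). Consequently every point of $K\cap Q_0$ lies in infinitely many cubes of $\cG$, and (\ref{finite}) gives $\cH^s(K\cap Q_0)=0$. As $Q_0$ is a neighborhood of an arbitrary point of $M$, the Theorem follows. \qed

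\begin{exam}\label{ex}
For even $n\ge4$ the product $\mathbb H^{n/2}\times\Sp^{n/2}$ is complete, scalar flat and conformal to $\Sp^n\setminus\Sp^{(n-2)/2}$. Hence Theorem \ref{thm1} does not hold for $k=1$. The flat end $v=|x|^2$ shows that one cannot take $\e=0$ in Proposition \ref{sub}, and that the power of $\beta$ in Proposition \ref{weak} is exact as $\beta\to0$.
\end{exam}

\section{Singular sets of maximal size}

In this section we prove Theorems \ref{thm2} and \ref{thm3}. Guan-Lin-Wang \cite{GLW} showed that necks can be attached within $\Gamma_k^+$ when $k<n/2$. We need a gluing of this kind in which the size of the modified region has the optimal order.

Let $a=s/k$, so that $2+2a=n/k$. Let $\theta:\R\to(0,1)$ be the solution of
\[
\theta'=-a\,\omega(1-\omega),\qquad \omega:=\theta(1-\theta),\qquad\theta(0)=\frac12 .
\]
By uniqueness $\theta(-x)=1-\theta(x)$. For $x\ge0$ the derivative $(\log\theta)'=-a(1-\theta)(1-\omega)$ is at most $-\frac38a$, so that $\theta$ is integrable there. It is also at most $-a+2a\theta$, and hence $\theta\le Ce^{-ax}$. Therefore the function $F(x)=-\int_x^\infty\theta$ satisfies
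\begin{equation}\label{F1}
F(x)=x+F(-x),\qquad F(x)\le\min\{0,x\},
\end{equation}
\begin{equation}\label{F2}
|F|+|F'|+|F''|\le Ce^{-ax}\qquad\hbox{for }x\ge0 .
\end{equation}
The metric $e^{-2F(\varphi)}g$ is a smoothed maximum of $g$ and $e^{-2\varphi}g$. In analogy with (\ref{key}), the gradient term produced by the smoothing lies in the cone.

\begin{prop}\label{glue}
Let $g$ be a metric and $\varphi$ a smooth function. Then
\[
\cE(F(\varphi))=\theta\,\cE(\varphi)+\frac sn\,\omega^2|d\varphi|^2g+B\qquad\hbox{with }g^{-1}B\in\Gamma_k,
\]
where $\theta$ and $\omega$ are evaluated at $\varphi$.
\end{prop}

\begin{proof}
Write $d\varphi=|d\varphi|e$ with $|e|=1$. From $F'=\theta$ we compute
\[
\cE(F(\varphi))-\theta\,\cE(\varphi)=\frac12\omega|d\varphi|^2\big(g-2(1+a-a\omega)e\otimes e\big).
\]
The last bracket equals $\frac{2s}n\omega g+(1-\frac{2s}n\omega)(g-\frac nke\otimes e)$. Now use (\ref{edge}).
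\end{proof}

Consider the open set of matrices $\cU=\{B\in\Gamma_k^+:\s_k(B)>1\}$. It contains $cI$ for all $c\ge1$, and $\cU+\Gamma_k\subset\cU$ by (\ref{super}). We write $g\in\cU$ if $g^{-1}A_g\in\cU$ everywhere. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ which is $1$ on $[0,\frac12]$ and has compact support in $[0,1)$.

\begin{prop}\label{bubble}
Let $(M,g)$ be closed and $g\in\cU$. There are $\Lambda,\lambda_0>0$ such that for all $p\in M$ and $0<\lambda<\lambda_0$ there is a smooth function $u\le0$, supported in $B_g(p,\Lambda\lambda^{s/n})$, with
\[
e^{-2u}g\in\cU,\qquad e^u\le2\lambda\quad\hbox{on }B_g(p,\lambda).
\]
\end{prop}

\begin{proof}
Let $\rho$ be the distance from $p$, and put
\[
\ell=\Lambda\lambda^{s/n},\qquad z=\frac{\lambda^2+\rho^2}\lambda,\qquad\varphi=\log z,\qquad u=\chi(\rho/\ell)F(\varphi).
\]
We shall choose first $\Lambda$ and then $\lambda_0$. Since $0<s/n<\frac12$, we may assume that $\ell$ is less than $1$ and than half the injectivity radius, and that $4\lambda\le\ell^2$. Then $u$ is smooth, $u\le0$, and $e^u\le z\le2\lambda$ on $B_g(p,\lambda)$ by (\ref{F1}). We have to check that $\tilde g=e^{-2u}g\in\cU$.

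On the annulus $\ell/2\le\rho\le\ell$ we have $z\ge\ell^2/(4\lambda)\ge1$ and $\ell|d\varphi|+\ell^2|\nabla^2\varphi|\le C$. By (\ref{F2}),
\begin{equation}\label{cut}
|u|+|du|+|\nabla^2u|\le C\ell^{-2}\Big(\frac\lambda{\ell^2}\Big)^a=C\Lambda^{-n/k},
\end{equation}
where $C$ is independent of $p$, $\lambda$ and $\Lambda$. Since $\cU$ is open and $M$ is compact, we can fix $\Lambda$ so large that $\tilde g\in\cU$ on the annulus.

Now let $\rho\le\ell/2$. From $\nabla^2\rho^2=2g+O(\rho^2)$ we get
\[
\cE(\varphi)=\frac{\nabla^2z}z-\frac{|dz|^2}{2z^2}g=\frac2{z^2}g+O(1),\qquad|d\varphi|^2=\frac{4(z-\lambda)}{\lambda z^2}.
\]
Let $C_0$ be a bound for $|A_g|$ and for the term $O(1)$, independent of $p$ and $\lambda$. By (\ref{conf}) and Proposition \ref{glue},
\begin{equation}\label{three}
\tilde g^{-1}A_{\tilde g}\in e^{2F(\varphi)}\Big[g^{-1}A_g+\Big(\frac{2\theta}{z^2}-C_0\theta+\frac{4s\,\omega^2(z-\lambda)}{n\lambda z^2}\Big)I\Big]+\Gamma_k .
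\end{equation}
Here $F(\varphi)$, $\theta$ and $\omega$ depend on $z$ only. As $z\to\infty$, both $F(\varphi)$ and $\theta$ tend to zero. So there is $z_1>1$ such that $e^{2F(\varphi)}(g^{-1}A_g-C_0\theta I)\in\cU$ for $z\ge z_1$. As $z\to0$, we have $\theta\to1$ and $e^{F(\varphi)}/z\to1$ by (\ref{F1}). So there is $z_0\in(0,1)$ such that $e^{2F(\varphi)}(2\theta z^{-2}-2C_0)\ge1$ for $z\le z_0$. In both ranges (\ref{three}) shows that $\tilde g\in\cU$. The numbers $z_0,z_1$ do not depend on $p$ and $\lambda$, and for $z_0\le z\le z_1$ the coefficient of $I$ in (\ref{three}) tends to $+\infty$ uniformly as $\lambda\to0$. This covers the remaining range, if $\lambda_0$ is small.
\end{proof}

\medskip

\noindent{\it Proof of Theorem \ref{thm2}.} Multiplying $g_0$ by a small constant does not increase $\cH^h$, so we may assume $g_0\in\cU$. Take a chart in which the Euclidean distance is at most the $g_0$-distance, and let $\cQ_0$ consist of one closed cube in this chart. We construct smooth conformal metrics $g_0\le g_1\le\cdots$ on $M$ with $g_j\in\cU$, and families $\cQ_j$ of $n_j$ disjoint closed cubes of side length $\delta_j$, such that
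\begin{equation}\label{gauge}
h(\delta)\ge\frac j{n_j}\Big(\frac\delta{\delta_j}\Big)^s\qquad\hbox{for }0<\delta\le\delta_j .
\end{equation}

Suppose that $g_j$ and $\cQ_j$ are given, and let $\Lambda,\lambda_0$ be the constants of Proposition \ref{bubble} for $g_j$. For a large integer $N_j$, divide each cube of $\cQ_j$ into $N_j^n$ equal cubes, which we call cells. Define $\lambda<\lambda_0$ by
\[
\Lambda\lambda^{s/n}=\frac{\delta_j}{4N_j}.
\]
We apply Proposition \ref{bubble} at the center $p$ of each cell. As $g_j\ge g_0$, the resulting function $u_p$ is supported in the interior of the cell. Hence
\[
g_{j+1}:=e^{-2\sum_pu_p}g_j\in\cU .
\]
Choose $c_j>0$, depending only on $g_j$, such that the closed cube with center $p$ and side length $\delta_{j+1}:=c_j\lambda$ lies in $B_{g_j}(p,\lambda/2)$. These cubes form $\cQ_{j+1}$. The crucial fact is that
\[
n_{j+1}\delta_{j+1}^s=n_jN_j^nc_j^s\lambda^s=n_jc_j^s\Big(\frac{\delta_j}{4\Lambda}\Big)^n
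\]
does not depend on $N_j$, while $\delta_{j+1}\to0$ as $N_j\to\infty$. By the assumption on $h$, (\ref{gauge}) therefore holds for $j+1$ if $N_j\ge2$ is large enough.

Let $K_j$ be the union of the cubes of $\cQ_j$. Then $K_{j+1}$ lies in the interior of $K_j$, and $K=\bigcap_jK_j$ is a Cantor set with connected complement. Since $g_i=g_j$ outside $K_j$ for $i\ge j$, the limit $g=\lim g_j$ is a smooth metric on $M\setminus K$, and $g\in\cU$.

A curve from $M\setminus K_j$ to $K_{j+1}$ crosses one of the annuli $B_{g_j}(p,\lambda)\setminus B_{g_j}(p,\lambda/2)$, which lie in $K_j\setminus K_{j+1}$. There we have $g\ge g_{j+1}\ge(2\lambda)^{-2}g_j$, so the crossing has $g$-length at least $\frac14$. Thus the $g$-distance from $M\setminus K_0$ to $K_j\setminus K$ is at least $j/4$. It follows that bounded sets are relatively compact in $M\setminus K$, that is, $g$ is complete.

Finally, let $\mu$ be the probability measure on $K$ which gives mass $1/n_j$ to each cube of $\cQ_j$. It has no atoms. Let $E\subset K$ have Euclidean diameter $\delta\in[\delta_{j+1},\delta_j)$ with $j\ge1$. Then $E$ meets at most $C(1+N_j\delta/\delta_j)^n$ cells of the cubes of $\cQ_j$, where $C$ depends only on $n$, and each cell has mass $1/n_{j+1}$. By (\ref{gauge}) and $s<n$,
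\[
\mu(E)\le\frac C{n_{j+1}}+\frac C{n_j}\Big(\frac\delta{\delta_j}\Big)^n\le\frac{C\,h(\delta_{j+1})}{j+1}+\frac{C\,h(\delta)}j\le\frac{2C}j\,h(\delta).
\]
Summing over any sufficiently fine cover of $K$, we obtain $\cH^h(K)\ge j/(2C)$ for every $j$. Hence $\cH^h(K)=\infty$. \qed

\medskip

For Theorem \ref{thm3} we also need the solution of the $\s_k$-Yamabe problem in the conformally flat case, due to Guan-Wang \cite{GW} and Li-Li \cite{LL}.

\begin{prop}[\cite{GW, LL}]\label{yamabe}
If $\hat g\in\Gamma_k^+$ is a locally conformally flat metric on a closed manifold, then its conformal class contains a smooth metric $g\in\Gamma_k^+$ with $\s_k(g)\equiv1$.
\end{prop}

\noindent{\it Proof of Theorem \ref{thm3}.} Let $g_0$ be the round metric and $|x-y|$ the chordal distance on $\Sp^n$. For $p\in\Sp^n$ and $0<\lambda<1$, let $\iota_p$ be the inversion $y\mapsto\lambda y/|y|^2$ in stereographic coordinates with origin $p$. Then
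\[
\iota_p^*g_0=z_p^{-2}g_0,\qquad z_p(x)=\lambda+\frac{1-\lambda^2}{4\lambda}|x-p|^2,\qquad z_p\circ\iota_p=z_p^{-1},
\]
and
\begin{equation}\label{mob}
|\iota_px-\iota_py|=\frac{|x-y|}{\sqrt{z_p(x)z_p(y)}},\qquad\frac{|x-p|^2}{4\lambda}\le z_p(x)\le\frac1\lambda .
\end{equation}
The map $\iota_p$ is the reflection in the boundary of the cap $D_p=\{z_p\le1\}$.

Put $\varphi=\log z_p$. By (\ref{F1}) the metric $e^{-2F(\varphi)}g_0$ is invariant under $\iota_p$. Since $\iota_p^*g_0$ is round, $\cE(\varphi)=\frac12(z_p^{-2}-1)g_0$. By Proposition \ref{glue}, the Schouten tensor of $e^{-2F(\varphi)}g_0$ is thus the sum of $\frac12(1-\theta+\theta z_p^{-2})g_0$ and a tensor in $\Gamma_k$, so it lies in $\Gamma_k^+$. Now let $\Lambda\ge8$, $0<\ell<1$ and
\[
0<\lambda\le\lambda_\ell:=(\ell/\Lambda)^{n/s},\qquad u_p=\chi(|x-p|/\ell)F(\varphi).
\]
Then $\lambda\le\ell^2/64$ and $D_p\subset\{|x-p|\le\ell/4\}$. As in (\ref{cut}), the $C^2$ norm of $u_p$ on $\{\ell/2\le|x-p|\le\ell\}$ is at most $C\Lambda^{-n/k}$. We fix $\Lambda$, depending only on $n$ and $k$, so that $e^{-2u_p}g_0\in\Gamma_k^+$ on $\Sp^n$.

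For small $\ell$ let $Y$ be a maximal subset of $\Sp^n$ with mutual distances at least $4\ell$. It has $N\ge c\ell^{-n}\ge3$ points. The reflections $\iota_p$, $p\in Y$, in the disjoint caps $D_p$ generate a discrete group with fundamental domain $\Sp^n\setminus\bigcup_pD_p$. Denote its limit set by $K_\lambda$. The words of even length form a Schottky group $G$ of rank $N-1$ with the same limit set. It acts freely on $\Sp^n\setminus K_\lambda$, and the quotient is a closed manifold, the double of the fundamental domain.

The functions $u_p$, $p\in Y$, have disjoint supports. So the metric $e^{-2\sum_pu_p}g_0$ lies in $\Gamma_k^+$ and is $\iota_p$-invariant near each $\p D_p$. Its restriction to the fundamental domain therefore extends by reflections to a smooth invariant conformal metric on $\Sp^n\setminus K_\lambda$. Applying Proposition \ref{yamabe} on the quotient and lifting the result, we obtain a complete $G$-invariant conformal metric $g\in\Gamma_k^+$ on $\Sp^n\setminus K_\lambda$ with $\s_k(g)\equiv1$.

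It remains to choose $\ell$ and $\lambda$ so that $\dim_HK_\lambda=d$. Let $W$ be the set of sequences ${\bf p}=(p_1,p_2,\dots)$ in $Y$ with $p_i\ne p_{i+1}$, and write ${\bf p}^i=(p_{i+1},p_{i+2},\dots)$. By (\ref{mob}),
\begin{equation}\label{contract}
2\le\frac{\ell^2}\lambda\le z_p\le\frac1\lambda\qquad\hbox{on }D_q,\quad p,q\in Y,\ q\ne p .
\end{equation}
Hence the nested sets $\iota_{p_1}\cdots\iota_{p_m}(D_{p_{m+1}})$ shrink exponentially to a point $\pi_\lambda({\bf p})$, and $\pi_\lambda:W\to K_\lambda$ is a bijection. If ${\bf p}$ and ${\bf q}$ first differ at the index $m+1$, then
\begin{equation}\label{product}
|\pi_\lambda{\bf p}-\pi_\lambda{\bf q}|=|\pi_\lambda{\bf p}^m-\pi_\lambda{\bf q}^m|\prod_{i=1}^m\big(z_{p_i}(\pi_\lambda{\bf p}^i)\,z_{p_i}(\pi_\lambda{\bf q}^i)\big)^{-1/2},
\end{equation}
and the first factor lies in $[\ell,2]$. So this distance is between $\ell\lambda^m$ and $2(\lambda/\ell^2)^m$. For $0<\beta<1$, the space $W$ with the distance $\beta^m$ has Hausdorff dimension $\log(N-1)/\log(1/\beta)$. Therefore
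\begin{equation}\label{dim}
\frac{\log(N-1)}{\log(1/\lambda)}\le\dim_HK_\lambda\le\frac{\log(N-1)}{\log(\ell^2/\lambda)} .
\end{equation}
For $\lambda=\lambda_\ell$ the left hand side is at least $s-o(1)$ as $\ell\to0$. We fix $\ell$ and $Y$ such that it exceeds $d$. The right hand side then tends to zero as $\lambda\to0$.

Moreover, $\dim_HK_\lambda$ is continuous in $\lambda\in(0,\lambda_\ell]$. Indeed, by the exponential shrinking, $\pi_\lambda({\bf p})$ is continuous in $\lambda$, uniformly in ${\bf p}$. Let $\e>0$. If $\lambda$ is replaced by a sufficiently close $\lambda'$, then by (\ref{contract}) the logarithm of each $z_{p_i}$ in (\ref{product}) changes by a factor between $(1+\e)^{-1}$ and $1+\e$. Thus $\pi_{\lambda'}\circ\pi_\lambda^{-1}$ and its inverse are H\"older continuous with exponent $(1+\e)^{-1}$, and the two dimensions differ at most by the factor $1+\e$. The intermediate value theorem now gives $\lambda$ with $\dim_HK_\lambda=d$. \qed

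\begin{rema}
The metrics of Theorem \ref{thm2} which attain $\dim_HK=\frac{n-2k}2$ do not have constant $\s_k$-curvature. For constant curvature, Theorems \ref{thm1} and \ref{thm3} identify $\frac{n-2k}2$ as the supremum of the dimensions. We do not know whether this supremum is attained.
\end{rema}

\end{document}
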